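# Simulating CRCW PRAMs in MapReduce with Exponentially Smaller Communication Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodrich simulates one step of a combining CRCW PRAM with $P$ processors on MapReduce reducers of size $B$ in $O(\log_B P)$ rounds, spending $\Theta(\log_B P)$ words of communication per memory request. For every $B\ge\log P$, we give a randomized simulation with the same round bound that spends only $O(\log\log_B P\cdot\log\log\log_B P)$ words per request. The improvement also holds in the standard BSP and MPC models, and for sorting integers from a linear range. We charge only for data that moves. We prove that Goodrich's bound cannot be improved in general if idle data must be re-sent in every round.

## 1. Introduction

### Model

Logarithms are binary, and $[m]=\{0,\dots,m-1\}$. An *$f$-CRCW PRAM* has $P$ processors and $N$ indexed memory cells. It allows concurrent reads, and it combines concurrent writes with a commutative semigroup operation $f$. Words have $w\ge\log(N+P)$ bits. Processor states and cell values occupy $O(1)$ words.

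In Goodrich's *memory-bound MapReduce* model [1], each reducer reads and writes $O(B)$ words per round. The *message complexity* is the total number of words read and written. Reducers may draw uniformly random integers.

We allow **parking**: a reducer may address a key–value pair to any specified later round. The pair is charged when it is written and when it is read, but not while it waits. This corresponds to leaving a file on disk, or to keeping data in a machine's memory in BSP or MPC. The algorithms of [1] instead forward idle data through every round. Proposition 4 shows that no general improvement is possible under that convention.

Throughout, put
$$L=4+\log_B P,\qquad \Lambda=\log L\cdot\log\log L .$$

### Previous results

Goodrich [1, Theorem 5.1] simulates $T$ steps of an $f$-CRCW PRAM in $O(TL)$ rounds with message complexity $O(T(N+P)L)$. See also Goodrich, Sitchinava and Zhang [2]. With parking, this simulation still costs $\Theta(T(N+PL))$ in the worst case, because requests to distinct cells each climb a tree of height $\Theta(L)$. Resolving conflicts by BSP sorting [3] has the same overhead $L$.

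Valiant [4] obtains constant overhead on BSP when each machine hosts $P^{\Omega(1)}$ processors, which is the regime $L=O(1)$. For small buffers, the EREW integer sorting algorithm of Han and Shen [5], which improves on Albers and Hagerup [6], gives overhead $O(\sqrt{\log P})$ with $O(\log P)$ rounds per step. The linear-work algorithms for integer sorting and semisorting [7, 8] use concurrent memory access, so they cannot be used to implement it.

To my knowledge, the best published overhead per request is therefore $O(\min\{L,\sqrt{\log P}\})$.

### New results

"With high probability" (w.h.p.) means with probability at least $1-P^{-c}$, for any constant $c$ fixed in advance.

**Theorem 1.** Let $B\ge\log P$. Any $f$-CRCW PRAM algorithm with $T$ steps, $P$ processors and $N$ cells can be simulated in memory-bound MapReduce with parking, in $O(TL)$ rounds and with message complexity
$$O\big(T\,(N+P\Lambda)\big).$$
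At most $O(N+P)$ words are stored at any time. Correctness and all bounds, including the buffer bound, hold with probability at least $1-TP^{-c}$.

The next statement uses the usual BSP/MPC cost measure, so it needs no convention about parking.

**Corollary 2.** Suppose there are $p$ machines and $S=P/p\ge\log^3P$. With local memory $O(S+N/p)$, each $f$-CRCW step can be simulated w.h.p. in $O(\log_SP)$ supersteps. Over all these supersteps together, each machine sends and receives $O(S\Lambda)$ words, where $\Lambda$ is evaluated at $B=S$.

**Corollary 3.** In the model of Theorem 1, $P$ indexed $O(1)$-word records with keys in $[P]$ can be sorted w.h.p. in $O(L)$ rounds with message complexity $O(P\Lambda)$.

**Proposition 4.** There is an $O(1)$-step program with $N=P$ for which every randomized simulation needs $\Omega(\log_BP)$ rounds. Without parking, it also needs message complexity $\Omega(P\log_BP)$.

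The overheads per request compare as follows.

| Buffer size | Goodrich [1] | Via Han–Shen [5] | Theorem 1 |
|---|---|---|---|
| $B\ge \log P$ | $L$ | $\sqrt{\log P}$ | $\log L\log\log L$ |
| $\mathrm{polylog}\,P$ | $\log P/\log\log P$ | $\sqrt{\log P}$ | $\log\log P\log\log\log P$ |
| $P^\varepsilon$ | $1/\varepsilon$ | $\sqrt{\log P}$ | $\log\frac1\varepsilon\log\log\frac1\varepsilon$ |

For fixed $\varepsilon$, the gain in the last row is a constant factor. Unlike Goodrich's simulation, ours is randomized. I do not know whether $\Lambda$ can be replaced by a constant.

### Approach

A request cannot be sent straight to its cell, because that cell may be popular. The earlier simulation approaches the cell one base-$B$ digit at a time and pays one word per digit. We avoid this cost in three steps.

1. We recode keys, digit by digit, into almost uniformly distributed *codes*. Each code is shared by few distinct keys (Section 3).
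2. Uniformity lets us route $k$ short records with one message, addressed by the *tuple* of their $k$ destinations (Section 4).
3. A recursion ensures that most routing is done on short records (Section 5).

The recoding extends Walker's alias method [9]. We also borrow frequency estimation by sampling [7], word packing [5, 6], and random intermediate destinations [10].

## 2. Preliminaries

We use Chernoff–Bernstein bounds and two deterministic primitives on $m$ indexed items of $O(1)$ words each.

* **Sorting** takes $O(1+\log_Bm)$ rounds and $O(m)$ words per round ([1, Corollary 4.1], based on [3]).
* **Prefix sums**, including segmented ones over a semigroup, take $O(1+\log_Bm)$ rounds and $O(m)$ words in total. Sweep up and down a $B$-ary tree, parking the partial sums.

Write $n=P$ and $D=B$. We may assume that $n$ is sufficiently large and that $n\ge D^{14}$. Otherwise $L=O(1)$, and the results of [1] suffice. Put
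$$\ell=\lfloor\log_Dn\rfloor-12,\qquad s=n/D^\ell .$$
Since $D\ge\log n$,
$$D^{12}\le s<D^{13},\qquad \ell\log D\le\log n,\qquad 2\le\ell\le D/\log D=o(D). \tag{1}$$

Sections 3–6 use *nodes*, which are large reducers that handle $O(D^{14})$ words per round. Section 7 implements them with reducers of size $O(D)$, at constant overhead. The schedule depends only on the parameters, so all parking times are known in advance. There are polynomially many bad events per PRAM step, and we take union bounds over them without further comment.

There are $D^\ell$ special nodes, called *hubs*, named by the strings in $[D]^\ell$. Our central task is to sort $n$ *items* of $O(1)$ words each, with keys $y=y_1\cdots y_\ell\in[D]^\ell$ of arbitrary multiplicities. Initially each hub holds at most $\lceil s\rceil$ items.

## 3. Recoding keys into flat codes

**Lemma 5.** Let $\pi$ be a probability distribution on a set $X$ of size $\nu D$. There are sets $X_z\subseteq X$ for $z\in[D]$, each of size at most $\nu+1$, and distributions $K(\xi,\cdot)$ supported on $\{z:\xi\in X_z\}$ for $\xi\in X$, such that
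$$\sum_\xi\pi(\xi)K(\xi,z)=1/D\quad\text{for every }z.$$

*Proof.* We fill $D$ bins of capacity $1/D$, one at a time. When $j$ bins remain, there will be $\nu j$ elements left, of total residual mass $j/D$.

Sort these elements by residual mass, and consider windows of $\nu$ consecutive elements. The first window has mass at most $1/D$, and the last has mass at least $1/D$. Take the last window of mass at most $1/D$ and pour all of it into the current bin $z$.

If the bin is not full, there is a next window, of mass greater than $1/D$. Hence the element just after our window has enough mass to fill the bin, and we take what is needed from it. Let $X_z$ consist of the window and this extra element, if there is one. Delete the window and continue.

Finally, let $K(\xi,z)$ be the fraction of $\xi$'s mass poured into bin $z$. If $\pi(\xi)=0$, let $K(\xi,\cdot)$ be concentrated on the bin at which $\xi$ was deleted. ∎

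For each string $u\in[D]^t$ with $0\le t<\ell$, we will build a *table* $\tau_u$. It consists of the sets $X_z$ and the kernel $K$ from Lemma 5, for some distribution on $X=[t+1]\times[D]$.

A *run* of an item with key $y$ produces a *code* $z_1\cdots z_\ell$ and *states* $\sigma_t\in[t+1]$, starting from $\sigma_0=0$. For $t=0,\dots,\ell-1$, the run uses the table $\tau_{z_1\cdots z_t}$ as follows:

1. Form the *outcome* $\xi=(\sigma_t,y_{t+1})$.
2. Draw $z_{t+1}$ from $K(\xi,\cdot)$.
3. Let $\sigma_{t+1}$ be the position of $\xi$ in $X_{z_{t+1}}$.

Given the table, $(z_{t+1},\sigma_{t+1})$ determines $(\sigma_t,y_{t+1})$. Working backwards, the code and $\sigma_\ell$ determine the key. Therefore
$$\text{each code is shared by at most }\ell+1\text{ distinct keys.} \tag{2}$$

Give every item one independent run, and let $n_u$ count the items whose code begins with $u$. Call the codes *flat* if
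$$(1-3/D)\,sD^{\ell-|u|}\le n_u\le(1+3/D)\,sD^{\ell-|u|}\quad\text{whenever }|u|\le\ell. \tag{3}$$

**Lemma 6.** With $O(\ell)$ rounds and $O(n)$ words, we can build tables and give each hub the tables of all proper prefixes of its name, so that the codes are flat w.h.p.

The lemma only builds the tables. Computing the codes of all items is the subject of Section 5.

*Proof.* **Construction.** For each $t<\ell$, each item independently creates a copy of itself with probability $D^{t-\ell}$. We call this copy a *$t$-pilot*. It performs the first $t$ steps of a run, using its own randomness.

For $|u|=t$, let $C_u(\xi)$ count the $t$-pilots that reach code prefix $u$ and have outcome $\xi$ there. Build $\tau_u$ by applying Lemma 5 to the normalized counts.

**Flatness.** Let $\mu(u)$ be the probability that a fresh run of a uniformly random item has code prefix $u$. Let $\mu(u,\xi)$ be the probability that it also has outcome $\xi$ there. We show by induction on $t=|u|$ that w.h.p.
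$$(1-D^{-2})^t\le D^t\mu(u)\le(1+D^{-2})^t. \tag{4}$$

Condition on the tables of depth less than $t$. They are independent of the choice and the randomness of the $t$-pilots. Thus $C_u(\xi)$ is a sum of independent indicators with mean $sD^t\mu(u,\xi)$. By (4), these means sum over $\xi$ to a number in $[s/2,2s]$.

By Bernstein's inequality, a count deviates from its mean by more than $s/(4D^5)$ with probability at most
$$2\exp\big(-s/(96D^{10})\big)=n^{-\omega(1)}.$$
There are at most $D^2$ outcomes. So the $\ell_1$ distance between the normalized counts and $\mu(u,\cdot)/\mu(u)$ is at most
$$\frac{2D^2\cdot s/(4D^5)}{s/2}=D^{-3}.$$
The kernel maps the normalized counts to the uniform distribution. Hence $|\mu(uz)/\mu(u)-1/D|\le D^{-3}$, which proves (4) for $t+1$.

Since $\ell\le D$, (4) gives $|D^{|u|}\mu(u)-1|\le2/D$. Given the tables, $n_u$ is a sum of independent indicators with mean $n\mu(u)$. So (3) fails for $u$ with probability $\exp(-\Omega(s/D^2))$.

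**Table size.** The counts are $O(s)$. After multiplying them by $D$, all masses in Lemma 5 are integers of $O(\log D)$ bits. A table has $O(\ell D)$ such entries, so by (1) it occupies $O(D)$ words.

**Schedule.** Use nodes $(a,x)$, where $0\le a<\ell$ and $x$ is a string with $a\le|x|\le\ell$. Node $(a,x)$ acts in round $a+|x|+1$. After $a$ steps, a $t$-pilot with code prefix $u$ goes to node $(a,uv)$, where $v\in[D]^{t-a}$ is fresh and uniform.

Let $u$ be the first $a$ digits of $x$. Node $(a,x)$ does the following.

* If $|x|=a$, it builds $\tau_u$ from the pilots it receives.
* Otherwise, it receives $\tau_u$ and uses it to advance its pilots by one step.
* In either case, it passes $\tau_u$ to the nodes $(a,xd)$ for $d\in[D]$, or to hub $x$ if $|x|=\ell$.

Each message between these nodes increases $a+|x|$ by one, so the schedule is consistent and takes $O(\ell)$ rounds.

For $|x|<\ell$, node $(a,x)$ expects $sD^a\mu(u)\le2s$ pilots, and so receives $O(s)$ w.h.p. In total there are $O(n/D)$ pilots w.h.p., each making at most $\ell$ hops. Distributing the tables costs $O(\ell D^\ell\cdot D)$ words. Both costs are $O(n)$. ∎

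For the analysis, imagine that the runs of all items are drawn in advance, and fix them so that (3) holds. The algorithm will evaluate each step of each run exactly once, so this does not change its distribution. All routing uses separate randomness.

## 4. Moving many records with one message

A *placement at depth $a$* assigns each item to a hub whose name agrees with the item's code in the first $a$ digits, with at most $sD$ items per hub. Each hub represents its items by an array of records.

For $1\le m<\ell$, a record of *width $m$* has $O(m\log D)$ bits. A record of width $\ell$ has $O(1)$ words. By (1), one $O(1)$-word pair can hold $\lfloor\ell/m\rfloor$ records of width $m$. We always pack arrays, so all the arrays together occupy $O(nm/\ell)$ words.

**Lemma 7 (Move).** Suppose the codes are flat and $1\le b\le\ell-a$. Consider any placement at depth $a$ whose records have width $m$ and contain the code digits $z_{a+1},\dots,z_{a+b}$. W.h.p. we can move the records to a placement at depth $a+b$, using $O(1)$ rounds and
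$$O\!\left(n\left(\frac m\ell+\frac b{\ell-a}\right)\right)$$
words. At the same cost, the move can later be *undone*: an updated width-$m$ record for each item is returned to that item's former hub and array position.

*Proof.* Put
$$r=\ell-a,\qquad k=\min\{\lfloor\ell/m\rfloor,\lfloor r/b\rfloor\},\qquad R=D^r,\qquad Q=D^b.$$
It suffices to use $O(n/k)$ words. We treat each prefix $u\in[D]^a$ separately, using the $R$ hubs whose names begin with $u$. Call $z_{a+1}\cdots z_{a+b}$ the item's *label*. There are $Q$ possible labels.

**Algorithm.**

1. Hub $uv$ adds fewer than $k$ blank entries, so that its array length is divisible by $k$. These blanks are labelled by the first $b$ digits of $v$. The hub cuts the array into *rows* of $k$ entries and shuffles each row uniformly. It sends each row to an independent, uniformly random one of the $R$ hubs.

2. Each hub sorts the rows it received by independent random priorities of $O(\log n)$ bits. It adds fewer than $k$ blank rows, with independent uniform labels, and groups the rows into $k\times k$ matrices. A column with labels $e_1,\dots,e_k$ is sent, as one pair, to hub
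$$u\,e_1e_2\cdots e_k\,v,$$
where $v\in[D]^{r-kb}$ is fresh and uniform.

3. At hub $ue_1\cdots e_kv$, the $j$th entry of every received column has label $e_j$. For each $j$, the hub packs these entries into an array and sends it to hub
$$u\,e_j\cdots e_k\,e_1\cdots e_{j-1}\,v.$$

4. Each hub concatenates the arrays it received and deletes the blanks.

Every item ends at a hub whose name begins with $u$ followed by the item's label, as required.

**Load after step 1.** Let $W$ be the number of rows formed in step 1. By (3),
$$(1-3/D)sR\le kW\le2sR.$$
So w.h.p. each hub receives at most $4s/k$ rows, and all priorities are distinct.

Each label is carried by at most $(1+3/D)sR/Q$ items and at most $kR/Q$ blanks from step 1. Hence it appears on at most $(1+4/D)sR/Q$ entries of these rows.

**Load after step 2.** Condition on distinct priorities and on the number of rows at each hub. By symmetry, the $W$ rows fill the $W$ available row slots by a uniformly random bijection. The number of matrices is
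$$G\le W/k+R\le3sR/k^2.$$

Fix a hub $A$ and put $q=\lceil40s/k\rceil$. Fix $q$ distinct matrices and one column in each. The $kq$ selected entries lie in distinct rows. Reveal them one at a time, together with the rows that contain them.

An entry of a blank row added in step 2 has any prescribed label with probability $1/Q$. Any other entry is uniform among the entries of the unrevealed rows from step 1. Since $kq\le41s$ and $R\ge D^k\ge kD$, the number of those entries is at least
$$kW-k^2q\ge(1-44/D)sR.$$
In either case, the conditional probability of a prescribed label is at most $(1+O(1/D))/Q$.

Recall that $k\le\ell=o(D)$. Conditionally on the preceding selected columns, each selected column therefore goes to $A$ with probability at most
$$(1+O(1/D))^k\,Q^{-k}D^{-(r-kb)}\le2/R.$$
The probability that at least $q$ matrices send a column to $A$ is thus at most
$$\binom Gq k^q\left(\frac2R\right)^q\le\left(\frac{2ekG}{qR}\right)^q\le\left(\frac{6e}{40}\right)^q\le2^{-q}=n^{-\omega(1)}.$$
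So w.h.p. each hub receives at most $kq\le41s$ columns.

**Load after step 3.** For each $j$, the rotation in step 3 is a bijection on the $R$ hubs. Each hub therefore receives $k$ arrays, with at most $41sk\le sD$ entries in total. This gives a placement at depth $a+b$.

**Cost.** There are $O(sR)$ entries, including blanks. They travel $k$ to a pair, apart from $O(k)$ partly filled pairs per hub. This costs $O(sR/k)$ words for each $u$, and $O(n/k)$ in total.

**Undoing.** Park the return address of each row and column, the shuffle of each row, and one bit per entry marking the blanks. A shuffle takes $O(k\log k)=O(\log n)$ bits, so this log has $O(n/k)$ words. With it, the four steps can be run backwards. ∎

## 5. Sorting

**Lemma 8.** W.h.p., $n$ items with keys in $[D]^\ell$ can be sorted in $O(L)$ rounds, with $O(n\Lambda)$ words of communication and $O(n)$ words stored at any time.

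*Proof.* Build the tables by Lemma 6. The initial arrangement is a placement at depth $0$. We advance it to depth $\ell$ in stages.

**One stage.** Suppose the full records are placed at depth $a$, and each contains its state $\sigma_a$. Put
$$r=\ell-a,\qquad\beta=\lceil r/2\rceil,\qquad\rho=\lceil2\ell/r\rceil,\qquad h=\lceil\log_\rho\beta\rceil.$$
The stage processes the digit positions $J=\{a+1,\dots,a+\beta\}$.

For $0\le i\le h$, cut $J$ into consecutive *level-$i$ blocks* of length $\rho^i$, the last possibly shorter. These blocks form a tree with root $J$. Each level $i<h$ has at most $2\beta/\rho^i$ blocks.

For a block $I=\{t+1,\dots,t'\}$, we define a procedure $\mathrm{Encode}(I)$. Its input is a placement at depth $t$ with records $(\sigma_t,y_I)$. It returns $(z_I,\sigma_{t'})$ for every item, at the same hub and array position. Since states are smaller than $D$, all its records have width $|I|$.

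* If $I$ is at level $0$, each hub performs one step of the run of each of its items. These items all need the same table, namely that of the first $t$ digits of the hub's name, and the hub has this table.
* Otherwise, process the children $I'$ of $I$ from left to right:
  1. Copy the current state and $y_{I'}$ into records of width $|I'|$. Park the wider records and call $\mathrm{Encode}(I')$.
  2. Write the returned code digits and state into the wider records.
  3. Move the wider records forward by $|I'|$ digits, using Lemma 7.

  After the last child, undo these moves in reverse order, carrying $(z_I,\sigma_{t'})$ back.

Correctness follows by induction on the level. The stage calls $\mathrm{Encode}(J)$ and then moves the full records forward by $\beta$ digits. That last move costs $O(n)$ words.

**Cost of a stage.** Every move starts at a depth $t$ with $\ell-t\ge r-\beta+1\ge r/2$. Consider a block at level $i<h$. Its parent's records have width at most $\rho^{i+1}$, and $\rho\le3\ell/r$. So the copying, moving and undoing for this block cost
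$$O\!\left(n\left(\frac{\rho^{i+1}}\ell+\frac{\rho^i}r\right)\right)=O\!\left(\frac{n\rho^i}r\right).$$
Each level therefore costs $O(n\beta/r)=O(n)$. The $\beta$ table steps cost $O(n/\ell)$ each. In total, the stage costs $O(n(1+h))$ words.

There are $O(\beta)$ blocks, so the stage takes $O(\beta)$ rounds. An unfinished call at level $i$ keeps $O(n\min\{\rho^i,\beta\}/r)$ words parked. These amounts sum to $O(n)$ along the recursion stack.

**All stages.** Stage $j$, for $j=0,\dots,\lfloor\log\ell\rfloor$, has $r=\lfloor\ell/2^j\rfloor$. Hence $\rho\ge2^{j+1}$ and $h\le1+(\log\ell)/(j+1)$. The total communication is
$$O\!\left(n\sum_{j=0}^{\lfloor\log\ell\rfloor}\left(1+\frac{\log\ell}{j+1}\right)\right)=O(n\Lambda).$$
The values of $\beta$ sum to $\ell$, so there are $O(\ell)$ rounds.

**From codes to ranks.** At depth $\ell$, all items in a hub have the same code. By (2), they have at most $\ell+1$ distinct keys.

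Each hub creates one header (key, hub, count) per key, and pads to $\ell+1$ headers with zero counts. Sort all headers by key and take prefix sums of the counts, using the primitives of Section 2. This takes $O(L)$ rounds and $O(L\ell n/s)=O(n)$ words.

Each header now defines an interval of ranks. Return the intervals to the hubs, which assign the ranks to their items. ∎

## 6. Simulating a PRAM step

A step consists of a read phase, local computation, and a write phase. In each phase, every processor issues one request. Idle processors use a dummy address.

**Hashing and sorting.** Fix a prime of $O(1)$ words that exceeds $n$ and every address. Choose a random polynomial of degree less than $D$ modulo this prime, and let $g$ be its value reduced modulo $D^\ell$. The values of $g$ are $D$-wise independent, and each value has probability at most $2D^{-\ell}$. Broadcasting the coefficients to the hubs takes $O(\ell)$ rounds and $O(D^{\ell+1})=O(n)$ words.

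Let $Y$ count the distinct requested addresses with a given hash value. Then $\mathbb E\binom YD\le(2s)^D/D!$, so
$$\Pr[Y\ge Cs+D]\le(2/C)^D.$$
Take $C$ to be a large constant. Since $D\ge\log n$, w.h.p. every hash value has $O(s)$ distinct requested addresses. Sort the requests by hash value using Lemma 8.

**Combining.** Build a $D$-ary tree whose leaves each hold up to $\lceil s\rceil$ consecutive sorted requests. It has $O(n/s)$ nodes and height $O(\ell)$.

Proceed bottom-up. Each node merges the records it receives that have equal addresses, applying $f$ in a write phase. It forwards to its parent the records with its smallest or largest hash value, and it *retires* the others. The root retires everything.

By induction, each node receives the smallest and largest hash values that occur below it. If a non-root node retires a hash value, that value lies strictly between these two. All requests with that value therefore lie below the node, and none of them is forwarded further. It follows that every requested address is retired exactly once, in a record that combines all its requests.

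Each node forwards $O(s)$ records and receives $O(sD)$. The tree thus costs $O(n)$ words in total.

**Memory access.** Send each retired record to the reducer of its memory cell, with all these records due in the same round. The $N$ cells are parked until that round, and each receives at most one record.

A write updates the cell. A read returns the cell's value to the retiring node. The value then travels down the tree, along parked copies of the merged lists, to the requesting processors. This costs another $O(n)$ words.

A step therefore takes $O(L)$ rounds and $O(N+n\Lambda)$ words, with $O(N+n)$ words stored at any time.

## 7. Implementing nodes with small reducers

A node handles $O(D^{14})$ pairs per round and applies a constant number of the four operations below. We implement each with reducers of size $O(D)$, in $O(1)$ rounds, and with communication linear in its input and output.

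**(a) Collecting incoming pairs into an indexed array.** Give each node $D^{15}$ inbox reducers. A sender addresses each pair to a uniformly random inbox. The mean load is at most $1$, so an inbox receives $D$ or more pairs with probability at most $1/D!=n^{-\omega(1)}$.

Index the pairs by counting up and down a $D$-ary tree of height $15$ over the inboxes, visiting only nonempty subtrees, as in [1, Section 2].

**(b) Sorting pairs and computing segmented prefix sums.** Use the primitives of Section 2, which take $O(1)$ rounds at this size. They cover ordering rows, restoring array order, counting outcomes or keys, merging requests, and distributing answers or ranks.

**(c) Order-preserving repacking.** This covers extracting or inserting fields, forming rows, concatenating arrays, and deleting or restoring blanks. Arithmetic and prefix sums give each record its new position. Each input pair then sends a packed fragment to each output pair that needs some of its records.

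Because order is preserved, the number of fragments is linear in the number of input and output pairs. A pair holds at most $\ell\le D$ records, so each reducer handles $O(D)$ fragments. The same operation packs the counts for a table into $O(D)$ words, from which one reducer builds the table.

**(d) Local operations on groups of $\Theta(D)$ consecutive pairs.** These cover shuffling rows, transposing $k\times k$ matrices in steps 2 and 3 of Lemma 7, hashing, applying a table, and creating pilots. A group of $D$ items creates $O(1)$ pilots in expectation and $O(D)$ w.h.p.

A table or hash function occupies $O(D)$ words. To copy it to all groups, or to other nodes, broadcast each of its words along its own $D$-ary tree of constant height. This costs $O(D)$ words per copy, which is within a constant factor of the size of a group.

Pad every operation to a fixed number of rounds, so that the schedule stays fixed. Rounds, communication and storage grow by constant factors, and all reducers now have size $O(D)=O(B)$. A union bound over the $T$ steps completes the proof of **Theorem 1**. ∎

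## 8. The corollaries and the lower bound

**Proof of Corollary 2.** Apply Theorem 1 with $B=\lceil S^{1/3}\rceil\ge\log P$. Compared with $B=S$, this changes $L$ and $\Lambda$ by constant factors.

Include the delivery round in each reducer key, except for the keys of memory cells. Each such key then receives and sends $O(B)$ words in total. Assign keys to machines by a $\Theta(\log P)$-wise independent hash function, broadcast once and independent of the simulation's randomness. Send each pair immediately to its machine, which stores it until it is due. Memory cells never move.

Suppose $M$ words are spread over keys, with $O(B)$ words per key. By the limited-independence Chernoff bound [11], every machine gets $O(M/p+B\log P)$ of them w.h.p.

Apply this to the words sent and received in each round. Over one PRAM step, each machine communicates
$$O(P\Lambda/p+LB\log P)=O(S\Lambda)$$
words, since $L=O(B)$ and $\log P\le B$. Applying the same bound to the $O(N+P)$ stored words gives the memory bound. ∎

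**Proof of Corollary 3.** First sort by the key modulo $D^\ell$, using Lemma 8. Only $O(1)$ higher base-$D$ digits remain. Sort stably by each of them, from least to most significant.

For one such pass, each group of $D$ consecutive records counts the occurrences of each digit. Prefix sums of these $O(n)$ counts, ordered by digit and then by group, give the new ranks. A pass takes $O(L)$ rounds and $O(n)$ words. ∎

**Proof of Proposition 4.** The cells hold words $x_0,\dots,x_{n-1}$. The program outputs $(i,x_i\oplus x_0)$ for each $i\ge1$. Suppose that on every input, with probability at least $2/3$, a simulation is correct, respects its buffer and round bounds, and uses at most $M$ words.

Let $x'$ be $x$ with the lowest bit of $x_0$ flipped. By averaging, we can fix the random choices, indexed by round and key, so that the runs on $x$ and $x'$ both succeed for at least a third of all $x$.

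For such an $x$, the two runs initially differ in $O(1)$ pairs. Only a reducer that receives a differing pair can produce differing pairs, and it produces $O(B)$ of them. So at most $(CB)^j$ differing pairs are produced by round $j$, for some constant $C$.

Every final output differs between the two runs. Hence at most $\sqrt n$ outputs have been produced by round
$$j_0=\left\lfloor\tfrac12\log_{CB}n\right\rfloor.$$
This proves the round bound, with or without parking.

Now forbid parking. If $j_0=0$, the trivial bound $M=\Omega(n)$ suffices. Otherwise, one of the first $j_0$ rounds reads at most $M/j_0$ words. Those words and the round number determine the rest of the computation. Together with the earlier outputs and $x_0$, they determine $x$.

Thus a third of all $2^{wn}$ inputs can be encoded in $O(M/j_0+\sqrt n)$ words. This forces $M=\Omega(nj_0)=\Omega(n\log_Bn)$. ∎
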